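\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathcal{C}}
\newcommand\R{\mathbb{R}}
\newcommand\X{\mathfrak{X}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Ergodicity for non-orientable surfaces]{A short proof of ergodicity on $\SU(2)$-moduli spaces of non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed non-orientable surface of genus at least four. Palesi proved that its mapping class group is ergodic on
$$\X(M)=\Hom(\pi_1(M),\SU(2))/\SU(2).$$
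We give a short elementary proof, which needs neither trace coordinates nor Goldman's theorem for orientable surfaces. The idea is to twist a representation until one crosscap is sent to a square root of $-1$, which can then be rotated freely. The same proof covers surfaces with boundary in genus at least two. In genus one, ergodicity fails for an open set of boundary conditions, and we determine the ergodic components.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact connected surface and let $G=\SU(2)$. The \emph{character variety} of $M$ is the quotient $\X(M)=\Hom(\pi_1(M),G)/G$ by conjugation. It carries an action of the mapping class group $\Gamma_M$, formed by the isotopy classes of diffeomorphisms that fix $\partial M$ pointwise.

For closed orientable surfaces, Goldman \cite{go97} proved that this action is ergodic for the symplectic measure, and Pickrell and Xia \cite{px} treated all compact connected Lie groups. Goldman and Xia \cite{gx} later gave a short proof for $\SU(2)$, in which symplectic duality shows that the twist flows act transitively. They raised the question of adapting it to non-orientable surfaces, where no symplectic form is available.

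In the non-orientable case there is still a natural volume, studied by Witten \cite{witten}, Ho and Jeffrey \cite{hj}, and Mulase and Penkava \cite{mp}. Starting from \cite{mp}, Palesi defined an invariant measure $\nu$ on $\X(M)$ and obtained the following result \cite[Theorem 1]{palesi}. Our main purpose is to give it a simple proof.

\begin{theorem}\label{closed}
If $M$ is closed and non-orientable with $\chi(M)\le -2$, then the action of $\Gamma_M$ on $(\X(M),\nu)$ is ergodic.
\end{theorem}

The proof in \cite{palesi}, the only one we know of, separates even and odd genus. It combines Goldman's theorem with computations of Dehn twists in trace coordinates on the three non-orientable surfaces with boundary of Euler characteristic $-2$. The proof below uses none of this. Its analytic inputs are Fubini's theorem, the Lebesgue density theorem and the ergodicity of irrational rotations.

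Boundary components can be included at no cost. If $M$ is a sphere with $g\ge1$ crosscaps and $m$ holes, then $\chi(M)=2-g-m$ and
\begin{equation}\label{pres}
\pi_1(M)=\langle A_1,\dots,A_g,C_1,\dots,C_m\mid A_1^2\cdots A_g^2\,C_1\cdots C_m\rangle .
\end{equation}
Given conjugacy classes $\C=(c_1,\dots,c_m)$ in $G$, the \emph{relative character variety} $\X_\C(M)$ is defined by the conditions $\rho(C_j)\in c_j$. Disintegrating $\nu$ gives measures $\nu_\C$ on these spaces. Formula \eqref{mu} below makes them explicit, and specifies them for every $\C$ in the next theorem.

\begin{theorem}\label{open}
Let $M$ be non-orientable of genus $g$ with $\chi(M)\le-2$, and let $r$ be the number of non-central classes among $c_1,\dots,c_m$. Assume that $g+r\ge4$, which is automatic when no class is central.
\begin{enumerate}
\item[(a)] If $g\ge2$, the action of $\Gamma_M$ on $(\X_\C(M),\nu_\C)$ is ergodic.
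\item[(b)] If $g=1$, it is ergodic if and only if there are elements $z_j\in c_j$, not all commuting, with $z_1\cdots z_m=-1$. Otherwise there are exactly two ergodic components, distinguished by the sign of $\tr\rho(A_1)$.
\end{enumerate}
\end{theorem}

Theorem \ref{closed} is the case $m=0$ of part (a).

\begin{remark}
Theorem 2 of \cite{palesi} asserts ergodicity without exception, so part (b) corrects it. The failure is easy to see directly. Let $g=1$, and consider the representations for which the angles $\arccos(\frac12\tr\rho(C_j))$ have sum less than $\pi$. The triangle inequality gives $\rho(A_1)^2\ne-1$, so this set has two connected components, according to the sign of $\tr\rho(A_1)$. Every diffeomorphism of $M$ preserves the set and fixes the trivial representation, hence preserves each component. The last step of \cite[\S6.2]{palesi} implicitly requires connectedness.
\end{remark}

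\begin{remark}
The hypothesis $g+r\ge4$ excludes only a null set of boundary conditions, and it cannot be dropped. For $g=3$, $m=1$ and $c_1=\{1\}$ one recovers the closed surface of genus three, for which the action is not ergodic \cite[\S1]{palesi}.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Twist flows are due to Goldman \cite{go86}, and to Klein \cite{klein} on non-orientable surfaces. The passage from a Dehn twist to its flow is that of \cite{go97,gx,palesi}. Density points are used as in the theory of partially hyperbolic systems (see \cite{bw}), in a much easier situation. The elimination of one variable at a time in \S\ref{elim} resembles Gelander's argument for free groups \cite{gel}. Lemma \ref{planar} is a form of the known picture for planar surfaces \cite{jw,go97}, which we reprove. The main new ingredient is Lemma \ref{key}.
\end{remark}

\subsection*{Summary}
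Section \ref{prelim} fixes notation and Section \ref{measure} identifies the null sets. In Section \ref{flow} we modify an invariant set by a null set so that it is \emph{exactly} invariant under the twist flows. This allows us to pass through very special representations. Section \ref{two} uses those with $\rho(A_1)^2=-1$ to prove Theorems \ref{closed} and \ref{open}(a). Section \ref{one} is needed only for genus one.

\section{Preliminaries}\label{prelim}

\subsection{Unit quaternions}
We view $G$ as the group of unit quaternions, so that $\re x=\frac12\tr x$, $\im x\in\R^3$ and
\begin{equation}\label{cos}
\re(xy)=\re x\,\re y-\langle\im x,\im y\rangle .
\end{equation}
Two elements commute exactly when their imaginary parts are linearly dependent. If $X\neq\pm1$, its conjugacy class is a $2$-sphere, and its centralizer $T(X)=\exp(\R\im X)$ is a circle containing $-1$. If $X$ and $X'$ do not commute, then $T(X)$ and $T(X')$ generate $G$. Indeed, by conjugation the subgroup they generate contains three circles with independent axes, so it is open.

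An element $w\ne-1$ has exactly two square roots, $\pm(1+w)/|1+w|$. The square roots of $-1$ are the elements of real part zero, and they form one conjugacy class.

\subsection{The space of representations}
Number the holes so that the non-central classes come first. Let $\eps=\pm1$ be the product of the central boundary values, and put $n=g+r\ge4$. (For a closed surface, $n=g$ and $\eps=1$.) Write $x_1,\dots,x_n$ for the images of $A_1,\dots,A_g,C_1,\dots,C_r$, and set
$$Q_i=G,\quad S_i=x_i^2\quad(i\le g),\qquad\qquad Q_i=c_{i-g},\quad S_i=x_i\quad(i>g).$$
Then $\X_\C(M)=R/G$, where
$$R=\{x\in Q_1\times\dots\times Q_n\mid q(x)=\eps\},\qquad q(x)=S_1\cdots S_n .$$

When the $x_i$ range freely over the $Q_i$, each $S_i$ takes non-central values and can be conjugated independently of the others. By \eqref{cos} and induction on $j-i$, it follows that for $i<j$
\begin{equation}\label{generic}
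\begin{gathered}
\re(S_i\cdots S_j)\text{ is not constant, and}\\
S_i\text{ almost never commutes with }S_{i+1}\cdots S_j .
\end{gathered}
\end{equation}
Here and below we use that a non-constant analytic function on a connected manifold has null level sets. We also use that a closed semialgebraic subset of codimension at least two does not disconnect a manifold.

\section{The measure on the moduli space}\label{measure}

\subsection{The two sheets}
Let $Y=Q_2\times\dots\times Q_n$, with the product $dy$ of the invariant probability measures, and let $d=\dim Y$. For $y=(x_2,\dots,x_n)$ the equation of $R$ reads
$$x_1^2=w(y),\qquad w(y)=\eps\,(S_2\cdots S_n)^{-1}.$$
Put $Z=\{y\in Y\mid w(y)=-1\}$, and split $R=R_+\sqcup R_0\sqcup R_-$ according to the sign of $\re x_1$. Each \emph{sheet} $R_\pm$ is the graph of an analytic map on $Y\setminus Z$, and $R_0$ is the product of $Z$ with a $2$-sphere.

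\begin{lemma}\label{codim}
The set $Z$ has codimension at least $3$ in $Y$. Hence the sheets are connected and $\dim R_0<d$.
\end{lemma}

\begin{proof}
On the part of $Z$ where $x_i^2\ne-1$ for some $2\le i\le g$, the other coordinates determine $x_i$ up to sign. This gives codimension $3$. On the remaining part, the conditions $x_2^2=\dots=x_g^2=-1$ give codimension $g-1$, and the product of the $r$ boundary variables is a prescribed sign. If $r\ge1$, the first of these is determined by the others. If $r\ge3$, the others also lie in a level set of the real part of their product, which is not constant. The codimension is thus at least $g-1+\min(r,3)\ge3$.
\end{proof}

\subsection{The measure}
Squaring has Jacobian $8(\re x)^2=2|1+x^2|^2$ at $x\in G$. Let $\mu$ be the measure on $R$ which vanishes on $R_0$ and is given on each sheet by
\begin{equation}\label{mu}
d\mu=\frac{dy}{2\,|1+w(y)|^2}.
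\end{equation}
Its image in $R/G$ is the measure of \cite{palesi}, up to normalization, as we now check.

For closed $M$, that measure is the image of $\delta(q(x))\,dx_1\cdots dx_g$, whose total mass is the value at $1$ of the density of $q_*(dx_1\cdots dx_g)$. Integrating out $x_1$ gives \eqref{mu} on the sheets. The density of the square of a Haar-distributed element is $p(w)=|1+w|^{-2}$, so the sheets have mass $\int_Yp(w(y))\,dy=p^{*g}(1)$. Since $p\in L^{4/3}$, Young's inequality gives $p*p\in L^2$, and $p^{*g}$ is continuous for $g\geq4$. So the sheets carry all the mass.

For $m\ge1$, the measure $\nu$ is the image of Haar measure in the free generators, namely all those of \eqref{pres} except $C_m$. Replace the coordinate $\rho(A_1)$ by $\rho(C_m)$. This change of variables is two-to-one with Jacobian $2|1+w|^2$. Disintegrating each $\rho(C_j)$ over conjugacy classes then gives \eqref{mu}.

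\subsection{Null sets}
Only the null sets of $\mu$ will matter. By Lemma \ref{codim} they are those of $d$-dimensional Hausdorff measure on $R$. Mapping classes and changes of generators preserve them, being polynomial maps with polynomial inverses. Let $V\subset R$ be the set of points at which $q$ is a submersion. It is a $d$-dimensional manifold containing both sheets. Thus $V$ has full measure, and $\mu$ is in the Lebesgue class of $V$.

\section{Dehn twists and Goldman's flow}\label{flow}

\subsection{Two kinds of moves}
Place the crosscaps and holes in a row. We use two families of two-sided simple closed curves. Each curve has a holonomy $X=X(x)$, and defines a \emph{move} $x\mapsto x^t$ for every $t\in G$ commuting with $X$.
\begin{enumerate}
\item[(I)] For $1\le i<g$, take the curve passing once through the crosscaps $i$ and $i+1$. Here $X=x_ix_{i+1}$, and the move replaces $(x_i,x_{i+1})$ by $(x_it,\,t^{-1}x_{i+1})$.
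\item[(II)] For $2\le i<j\le n$, take the curve surrounding the crosscaps and holes numbered $i$ to $j$. Here $X=S_i\cdots S_j$, and the move conjugates the block $(x_i,\dots,x_j)$ by $t$.
\end{enumerate}
The other coordinates are unchanged. Each move preserves its own $X$, and it preserves $q$; for (I), note that $x_i^2x_{i+1}^2=x_iXx_{i+1}$. Taking $t=X$ gives the usual formula for the Dehn twist about the curve.

We call two points of $R$ \emph{equivalent} if they are joined by finitely many global conjugations and moves with $X\ne\pm1$.

\subsection{Invariant sets}
Since $\Gamma_M$ is countable, ergodicity can be tested on strictly invariant Borel subsets of $R/G$. From now on, $E\subset R$ is the preimage of such a set and $f$ is the indicator function of $E$.

\begin{proposition}\label{sat}
Up to a null set, $E$ is a union of equivalence classes.
\end{proposition}

\begin{proof}
Fix one of the curves. The analytic function $\re X$ is not constant on either sheet. For type (II) this is \eqref{generic}, and for type (I) with $i\ge2$ it is clear. For $X=x_1x_2$, restrict to $x_2=1$, where $2(\re X)^2=1+\eps\re(S_3\cdots S_n)$, and apply \eqref{generic}. Hence $X$ has infinite order for almost every $x$.

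For such an $x$, invariance under the Dehn twist says that the set $\{t\in T(X)\mid x^t\in E\}$ is invariant under the irrational rotation $t\mapsto tX$. It is therefore null or conull. Now
$$\Xi_s(x)=x^{\exp(s\im X)}$$
is a smooth flow on $Q_1\times\dots\times Q_n$ which preserves $q$, and hence $V$. Fix $s$. We have just seen that $f(\Xi_{s+v}x)=f(\Xi_vx)$ for almost every $(x,v)\in V\times\R$. By Fubini's theorem this holds for some $v$ and almost every $x$. So the diffeomorphism $\Xi_s$ of $V$ preserves $E$ up to a null set.

Let $E^*\subset V$ be the set of Lebesgue density points of $E$. It differs from $E$ by a null set. Density points are unaffected by null sets and are respected by diffeomorphisms. Therefore $E^*$ is exactly invariant under every $\Xi_s$, for every curve, and under conjugation.
\end{proof}

\section{Surfaces of genus at least two}\label{two}

In this section $g\ge2$.

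\subsection{The first two crosscaps}
On $R$, the element $K=x_1^2x_2^2=\eps(S_3\cdots S_n)^{-1}$ depends only on $x_3,\dots,x_n$.

\begin{lemma}\label{key}
Fix $x_3,\dots,x_n$ such that $K$ and $S_3$ do not commute. Then all points of $R$ with these last coordinates are equivalent.
\end{lemma}

\begin{proof}
As $K\ne1$, the element $-K$ has exactly two square roots $\pm b$. Take any of the points in question and put $X=x_1x_2$. Since $K=x_1Xx_1^{-1}X$, we have $X\ne\pm1$. The function $t\mapsto\re(x_1t)$ on the circle $T(X)$ is odd, so it vanishes at some $t$. Then $(x_1t)^2=-1$, and so $(t^{-1}x_2)^2=-K$. Changing the sign of $t$ if necessary, we reach by one move of type (I) a point
$$(u,b,x_3,\dots,x_n),\qquad u^2=-1 .$$
It remains to show that $u$ can be replaced by any of its conjugates.

At such a point $S_2\cdots S_n=-\eps$ is central, while $S_2=-K$ and $S_2S_3=-KS_3$ do not commute. Let $j\in\{2,3\}$ and
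$$t\in T(S_2\cdots S_j)=T(S_{j+1}\cdots S_n).$$
Conjugate the blocks $(x_2,\dots,x_j)$ and $(x_{j+1},\dots,x_n)$ by $t^{-1}$. Each of these two operations is a move of type (II), or is the identity if the block has a single entry. Then conjugate all coordinates by $t$. The net effect is to replace $u$ by $tut^{-1}$ and to change nothing else. The circles $T(S_2)$ and $T(S_2S_3)$ generate $G$, so the lemma follows.
\end{proof}

\subsection{Conclusion}\label{elim}
We now prove Theorems \ref{closed} and \ref{open}(a). By \eqref{generic}, Lemma \ref{key} applies to almost every $(x_3,\dots,x_n)$. By Proposition \ref{sat}, $f$ is almost everywhere a function of $x_3,\dots,x_n$.

Suppose that $f=F(x_j,\dots,x_n)$ almost everywhere, with $3\le j\le n$. If $j\le g$, apply the Dehn twist of type (I) with $X=x_{j-1}x_j$. If $j>g$, apply the Dehn twist of type (II) with $X=x_2^2S_3\cdots S_j$. For almost every $y\in Y$ we obtain
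$$F(x_j,x_{j+1},\dots,x_n)=F(x_j',x_{j+1},\dots,x_n),$$
where $x_j'=X^{-1}x_j$ in the first case and $x_j'=Xx_jX^{-1}$ in the second. Fix $x_j,\dots,x_n$ and let $x_2,\dots,x_{j-1}$ vary. The distribution of $X$ is in the Haar class, so that of $x_j'$ is in the Lebesgue class of $Q_j$. Hence $f$ is almost everywhere a function of $x_{j+1},\dots,x_n$. By induction, $f$ is almost everywhere constant. \qed

\section{Surfaces of genus one}\label{one}

In this section $g=1$, so $x_2,\dots,x_n$ are boundary variables and $d=2(n-1)\ge6$.

\subsection{Spherical polygons}
The \emph{angle} of $z\in G$ is $\arccos(\re z)$. Let $\theta_k\in(0,\pi)$ be the angle of $x_k$ for $k\ge2$, and let $\ell_k$ be the angle of $P_k=S_1\cdots S_k$. The $\theta_k$ are constants, and so is $\ell_{n-1}$, because $P_{n-1}=\eps x_n^{-1}$. Call $x\in R$ \emph{non-degenerate} if $P_{k-1}$ and $x_k$ do not commute for any $2\le k\le n-1$. Since $P_{k-1}=\eps(x_k\cdots x_n)^{-1}$, almost every point is non-degenerate by \eqref{generic}.

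Fix $P_{k-1}\ne\pm1$ and let $x_k\in Q_k$ range over the elements not commuting with it. By \eqref{cos}, $\ell_k$ is a function of $x_k$ without critical points, its level sets are the orbits of $T(P_{k-1})$, and its range is the interval
\begin{equation}\label{tri}
|\ell_{k-1}-\theta_k|<\ell_k<\min(\ell_{k-1}+\theta_k,\ 2\pi-\ell_{k-1}-\theta_k).
\end{equation}
These inequalities, for $2\le k\le n-1$, define an open convex set $\Delta\subset(0,\pi)^{n-2}$. Choosing $x_1,\dots,x_{n-1}$ in turn, we see that $\ell=(\ell_1,\dots,\ell_{n-2})$ is a submersion from the non-degenerate part of each sheet onto $\Delta$. On $R_\pm$ we have $\re x_1=\pm\cos(\ell_1/2)$.

\begin{lemma}\label{planar}
Non-degenerate points with the same value of $\re x_1$ are equivalent.
\end{lemma}

\begin{proof}
We work in the non-degenerate part of one sheet. Two points with the same $\ell$ are equivalent: match $x_1$ by a conjugation, and then, for $k=2,\dots,n-1$, match $x_k$ by conjugating the block $(x_k,\dots,x_n)$ by an element of $T(P_{k-1})$. So each $\ell\in\Delta$ determines an equivalence class.

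Let $2\le k\le n-2$. The flow of the block $(x_k,x_{k+1})$ changes $P_k$ and no other $P_i$. Along it, the derivative of $\re P_k$ is
$$-2\,\langle\im P_{k-1},\ \im(x_kx_{k+1})\times\im x_k\rangle .$$
This is non-zero when the quaternions $P_{k-1}^{-1},1,x_k,x_kx_{k+1}$ are linearly independent over $\R$, that is, when $1,P_{k-1},P_k,P_{k+1}$ are. We can arrange this without changing $\ell$. Indeed, neither $\im P_{k-1}$ nor $\im P_{k+1}$ is parallel to $\im P_k$, and the move on $(x_{k+1},\dots,x_n)$ rotates $\im P_{k+1}$ about $\im P_k$ while fixing $P_{k-1}$.

So the class determined by $\ell$ is locally constant, hence constant, on each segment in $\Delta$ parallel to the $k$-th axis. Each slice $\{\ell_1=\text{const}\}$ of $\Delta$ is open and convex in its hyperplane, so any two of its points are joined by a chain of such segments.
\end{proof}

\subsection{A second one-sided curve}

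\begin{lemma}\label{sheet}
The function $f$ is almost everywhere constant on each sheet.
\end{lemma}

\begin{proof}
Proposition \ref{sat} and Lemma \ref{planar} give $f=F(\re x_1)$ almost everywhere. The class $A_1C_1$ is also represented by a one-sided simple curve. By the classification of surfaces, it is conjugate to the first generator of another geometric presentation of the form \eqref{pres}. Therefore we also have $f=H(\re(x_1x_2))$ almost everywhere. From $x_1^2+1=2(\re x_1)x_1$ we get
\begin{equation}\label{id}
2\,\re x_1\,\re(x_1x_2)=\re P_2+\re x_2=\cos\ell_2+\cos\theta_2 .
\end{equation}
As $n\ge4$, both $\ell_1$ and $\ell_2$ are coordinates on $\Delta$. So $(\re x_1,\re(x_1x_2))$ is a submersion from the non-degenerate part of a sheet onto a connected open set $\Omega\subset\R^2$, and $F(a)=H(b)$ for almost every $(a,b)\in\Omega$. By Fubini's theorem this common value is almost everywhere constant on each rectangle in $\Omega$, and hence on $\Omega$.
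\end{proof}

\subsection{Conclusion}
To prove Theorem \ref{open}(b), it remains to show that $R_+$ is invariant up to null sets if and only if $Z$ consists of commuting tuples.

Suppose that $R_+$ is invariant. By Lemma \ref{sheet} for the second presentation, $R_+$ agrees almost everywhere with one of the sets $\{\pm\re(x_1x_2)>0\}$. By \eqref{id}, the continuous function
$$\eps\re(x_3\cdots x_n)+\re x_2$$
does not change sign on $Y$. It vanishes on $Z$. So at a point of $Z$ the real part of $L=x_3\cdots x_n$ is extremal. Varying $x_k$ in \eqref{cos}, we find that $x_k$ commutes with $x_{k+1}\cdots x_n\,x_3\cdots x_{k-1}$, and hence with
$$(x_3\cdots x_{k-1})^{-1}L\,(x_3\cdots x_{k-1})\qquad(3\le k\le n).$$
By induction on $k$, every $x_k$ commutes with $L=-\eps x_2^{-1}$. Thus $x_2,\dots,x_n$ all lie in the circle $T(x_2)$.

Conversely, suppose that $Z$ consists of commuting tuples (it may be empty). On $Z$, the coordinate $x_2$ leaves finitely many choices for the others. So $\dim R_0\le4\le d-2$. Let $\phi$ be a transformation of $R$ induced by a mapping class. Then $R_+\setminus\phi^{-1}(R_0)$ is connected and of full measure in $R_+$, and $\phi$ sends it into a single sheet. It suffices to find a fixed point of $\phi$ in $R_+$.

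The group $H_1(M;\mathbb Z)$ is torsion-free, and in it $2A_1=-\sum C_j$. A mapping class fixes the homology classes of the $C_j$, so it acts trivially on this group. Hence $\phi$ fixes every representation with abelian image. Choose $x_2,\dots,x_n$ in a common circle subgroup. Replacing $x_2$ by $x_2^{-1}$ if necessary, we have $w\ne-1$, and the corresponding point of $R_+$ has abelian image. This completes the proof of Theorem \ref{open}. \qed

\end{document}
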